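\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\del}{del}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbf B}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[A simplex bound for volume]{A simplex bound for the volume of inscribed polytopes, and the optimality of the 600-cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the volume inequality of L. Fejes T\'oth for polyhedra inscribed in the unit sphere to higher dimensions. As a consequence, we show that the regular $600$-cell is the unique $4$-polytope of maximum volume with $120$ vertices in the unit ball. We also determine, up to the factor $e^2$ in every dimension, the number of vertices that an inscribed polytope needs to reach a prescribed volume. Finally, we complete the solution of the maximum volume problem for $d$-polytopes with $d+3$ vertices, and disprove the conjecture that maximum volume polyhedra are medial.
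\end{abstract}

\maketitle

\section{Introduction}

Among the $n$-gons inscribed in a circle, the regular one has the largest area. The classical counterpart of this fact in $\R^3$ is an inequality of L. Fejes T\'oth (cf. \cite{FT64}): if a convex polyhedron $P$ with $n$ vertices is inscribed in the unit sphere, then
\begin{equation}\label{eq:FT}
\vol_3(P) \leq \frac{n-2}{6} \cot \alpha_n \left( 3-\cot^2 \alpha_n \right), \quad \mbox{where } \alpha_n = \frac{n\pi}{6(n-2)}.
\end{equation}
Equality holds for the regular tetrahedron, octahedron and icosahedron. Finding the maximum for other values of $n$ is a problem recorded in \cite{BMP05} and \cite{CFG}. It was solved for $n \leq 8$ by Berman and Hanes \cite{BH70}, and recently for $n=9$ by Hoehner and Ledford \cite{HL26} and for $n=10$ and $n=32$ by Hoehner \cite{H26}. A conjecture attributed to Goldberg \cite{G35} (cf. \cite{HL26}) states that the maximizers are \emph{medial}, that is, the degrees of their vertices differ by at most one, whenever such a simplicial polyhedron exists.

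Much less is known in dimensions $d \geq 4$. For $d+1$ vertices the regular simplex is optimal, and G.Horv\'ath and L\'angi \cite{GHL} settled the case of $d+2$ vertices, and that of $d+3$ vertices for $d$ odd. We know of no other exact value in the literature. The search for extremal properties of the higher dimensional regular polytopes was taken up by Fejes T\'oth \cite{FT55} in 1955. The vertices of the $600$-cell are now known to be optimal for the packing problem \cite{B78}, and for all completely monotonic pair potentials \cite{CK07}, but these results do not apply to volume. Nor does the proof of (\ref{eq:FT}), which depends on the fact that the number of vertices of a simplicial polyhedron determines the number of its faces. For a simplicial $4$-polytope with $120$ vertices, the number of facets may be as small as $350$ or as large as $7020$.

In high dimensions, research has concentrated on estimates. B\'ar\'any and F\"uredi \cite{BF88}, Carl and Pajor \cite{CP88} and Gluskin \cite{Gl89} showed that for $2d \leq n \leq 2^d$, the largest inscribed polytope has the volume of a ball whose radius is of order $\sqrt{\log(n/d)/d}$. This determines the logarithm of the number of vertices needed for a given volume up to a constant factor. For $d$ fixed and $n \to \infty$ we refer to \cite{Gr93}, \cite{GRS97} and \cite{MS01}; the bounds in the last paper determine the number of vertices up to a factor of order $d$.

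Our main goal is to find the higher dimensional form of (\ref{eq:FT}). Section~\ref{sec:prelim} contains two identities for solid angles which take the place of Euler's formula. In Section~\ref{sec:simplex} we prove the inequality, for all $n \geq 8$ if $d=4$ and above an explicit threshold if $d \geq 5$, and deduce the optimality of the $600$-cell. In Section~\ref{sec:all} we estimate the maximum volume for all $d$ and $n$, with upper and lower bounds that differ only by the factor $e^2$ in the number of vertices. Section~\ref{sec:dplus3} settles the case of $d+3$ vertices for $d$ even, left open in \cite{GHL}. In Section~\ref{sec:medial} we show that Goldberg's conjecture fails for all large $n$. Section~\ref{sec:remarks} contains some remarks and questions.

We assume throughout that $d \geq 3$ and $n \geq d+1$, and use the notation of \cite{GHL}. Thus, $o$ is the origin, $\B^d$ is the unit ball centered at $o$, $\Sph^{d-1} = \bd \B^d$, and $\P_d(n)$ is the family of convex $d$-polytopes with $n$ vertices, all lying on $\Sph^{d-1}$. We set $\kappa_d = \vol_d(\B^d)$ and $v_d(n) = \max\{ \vol_d(P) : P \in \P_d(n) \}$, and call the polytopes attaining this maximum \emph{optimal}.

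Note that the optimal polytopes are also the maximizers among all convex hulls of at most $n$ points of $\B^d$. Indeed, a $d$-polytope with fewer than $n$ vertices can be enlarged by adding a vertex, and one with a vertex in $\inter \B^d$ by moving this vertex away from an interior point.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:origin}
If $P \in \P_d(n)$ is optimal, then $o \in \inter P$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $P \subset \{ x : x_d \geq 0 \}$. For $\varepsilon > 0$, the affine map $A(x) = x - \varepsilon (1-x_d) e_d$ multiplies volumes by $1+\varepsilon$, and for $x \in P$ we have
\[
|A(x)|^2 = |x|^2 - 2\varepsilon x_d(1-x_d) + \varepsilon^2 (1-x_d)^2 \leq 1+\varepsilon^2 .
\]
Hence, $(1+\varepsilon^2)^{-1/2} A(P)$ lies in $\B^d$, and for small $\varepsilon$ its volume exceeds that of $P$, a contradiction.
\end{proof}

Let $P \in \P_d(n)$ with $o \in \inter P$, and let $\C(P)$ be a triangulation of $\bd P$ whose vertices are those of $P$. By a \emph{facet} of $\C(P)$ we mean one of its $(d-1)$-simplices. For a facet $F$, let $G_F$ be the Gram matrix of its vertices, taken in some order, and set $D_F = \sqrt{\det G_F}$. Then $G_F$ is positive definite, its diagonal entries are equal to one, and
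\begin{equation}\label{eq:vol}
d! \vol_d(P) = \sum_F D_F .
\end{equation}

\begin{defi}
Let $O_0 = [0,\infty)^d$, and for $i=1,\ldots,d$, let $O_i$ be the orthant obtained from $O_0$ by changing the sign of the $i$th coordinate. For any positive definite $d \times d$ matrix $G$, set
\[
f(G) = (2\pi)^{-d/2} \int_{O_0} e^{-\langle Gt,t \rangle/2} \, dt, \qquad
g(G) = (2\pi)^{-d/2} \sum_{i=1}^d \int_{O_i} e^{-\langle Gt,t \rangle/2} \, dt .
\]
\end{defi}

It is classical to express solid angles by such integrals. In particular, the first identity of the next lemma was recently used by Ivanov \cite{I26} to bound the volumes of the projections of the cross-polytope.

\begin{lemma}\label{lem:identities}
If $P \in \P_d(n)$ and $o \in \inter P$, then
\[
\sum_F D_F f(G_F) = 1 \quad \mbox{and} \quad \sum_F D_F g(G_F) = n-d .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $F$ be a facet with vertices $p_1,\ldots,p_d$. The linear map $t \mapsto x = \sum t_i p_i$ has determinant $\pm D_F$ and satisfies $|x|^2 = \langle G_F t,t \rangle$. It maps $O_0$ onto the positive hull $\pos F$, and $O_0 \cup O_i$ onto $\pos F + \R p_i$. Thus,
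\[
D_F f(G_F) = \gamma(\pos F), \qquad D_F \left( d f(G_F) + g(G_F) \right) = \sum_{i=1}^d \gamma(\pos F + \R p_i).
\]
The cones $\pos F$ tile $\R^d$, which gives the first identity. For a fixed vertex $p$, the sets $\pos F + \R p$ with $p \in F$ are the tangent cones at $p$ of the tiles containing $p$, and hence they also tile $\R^d$. Summing over the vertices, we obtain $\sum_F D_F (d f(G_F) + g(G_F)) = n$, and the second identity follows.
\end{proof}

For $-\frac{1}{d-1} < \rho < 1$, let $G_\rho$ be the $d \times d$ matrix with diagonal entries $1$ and all other entries $\rho$. These are exactly the values of $\rho$ for which this matrix is positive definite. Set
\[
\rho_3 = \rho_4 = 0, \quad \mbox{and} \quad \rho_d = \tfrac{1}{2} \mbox{ for } d \geq 5 .
\]

\begin{lemma}\label{lem:convex}
\begin{itemize}
\item[(i)] The functions $f$ and $g$ are strictly convex, and are invariant under simultaneous permutations of the rows and columns.
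\item[(ii)] The function $\rho \mapsto f(G_\rho)$ is strictly decreasing.
\item[(iii)] The function $\rho \mapsto g(G_\rho)$ is strictly increasing on $[\rho_d,1)$, and tends to infinity as $\rho \to 1$.
\end{itemize}
\end{lemma}

\begin{proof}
The exponent $\langle Gt,t \rangle$ is linear in $G$, and two different quadratic forms differ almost everywhere. This yields strict convexity. The sets $O_0$ and $O_1 \cup \ldots \cup O_d$ are invariant under permutations of the coordinates, which completes the proof of (i). Assertion (ii) follows from the formula $\langle G_\rho t,t \rangle = |t|^2 + 2\rho \sum_{i<j} t_i t_j$.

To prove (iii), write $t=(t',t_d)$ and $s = t_1 + \ldots + t_{d-1}$. Then
\[
\langle G_\rho t,t \rangle = (t_d + \rho s)^2 + (1-\rho)|t'|^2 + \rho(1-\rho) s^2 .
\]
Integrating over $O_0 \cup O_d$, first with respect to $t_d \in \R$, we obtain
\[
f(G_\rho) + \frac{g(G_\rho)}{d} = (2\pi)^{-\frac{d-1}{2}} \int_{[0,\infty)^{d-1}} \exp\left( -\frac{(1-\rho)|t'|^2 + \rho(1-\rho)s^2}{2} \right) dt' .
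\]
The right-hand side increases on $[\frac12,1)$ and tends to infinity as $\rho \to 1$. By (ii), the same holds for $g(G_\rho)$.

Finally, on each of $O_1,\ldots,O_d$, exactly $d-1$ of the products $t_it_j$ with $i<j$ are negative almost everywhere, and the other $\binom{d-1}{2}$ are positive. Thus, the derivative of $g(G_\rho)$ at $\rho=0$ is a positive multiple of
\[
(d-1) - \binom{d-1}{2} = \frac{(d-1)(4-d)}{2}.
\]
For $d \leq 4$ this is nonnegative, and then strict convexity shows that $g(G_\rho)$ is strictly increasing on $[0,1)$.
\end{proof}

\section{The simplex bound and $4$-polytopes with $n=120$ vertices}\label{sec:simplex}

Let $T_\rho \subset \Sph^{d-1}$ be the regular spherical $(d-1)$-simplex of edge length $\arccos \rho$. Let $\omega(\rho)$ denote its volume as a fraction of the volume of $\Sph^{d-1}$, and let $\sigma(\rho)$ denote its solid angle at a vertex as a fraction of the full angle. Set
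\[
\nu_d(\rho) = \frac{d \, \sigma(\rho)}{\omega(\rho)} \quad \mbox{and} \quad
V_d(\rho) = \frac{\sqrt{(1-\rho)^{d-1} (1+(d-1)\rho)}}{d! \, \omega(\rho)} .
\]
If copies of $T_\rho$ formed a face-to-face tiling of the sphere, then this tiling would have $\nu_d(\rho)$ vertices, and their convex hull would have volume $V_d(\rho)$.

The square root above is $\sqrt{\det G_\rho}$. By the proof of Lemma~\ref{lem:identities}, multiplying it by $f(G_\rho)$ gives $\omega(\rho)$, and multiplying it by $f(G_\rho) + g(G_\rho)/d$ gives $\sigma(\rho)$. Hence,
\begin{equation}\label{eq:model}
\nu_d(\rho) = d + \frac{g(G_\rho)}{f(G_\rho)} \quad \mbox{and} \quad d! \, V_d(\rho) = \frac{1}{f(G_\rho)} .
\end{equation}
By Lemma~\ref{lem:convex}, for every $n \geq \nu_d(\rho_d)$ there is a unique $\rho \in [\rho_d,1)$ with $\nu_d(\rho)=n$. Since $\nu_d(0)=2d$, for $d=4$ this applies to all $n \geq 8$.

The following theorem is our main result. For $d=3$ and $n=\nu_3(\rho)$, it reduces to (\ref{eq:FT}).

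\begin{theorem}\label{thm:simplex}
Let $\rho_d \leq \rho < 1$ and $n \leq \nu_d(\rho)$. Then for every $P \in \P_d(n)$, we have
\[
\vol_d(P) \leq V_d(\rho).
\]
Equality holds if, and only if, $P$ is a simplicial regular polytope whose adjacent vertices have inner product $\rho$.
\end{theorem}

The idea of averaging over the orderings of the vertices of a simplex comes from the work of Coxeter, Few and Rogers \cite{CFR59} on coverings of Euclidean space. Here we also average over the facets, with the weights $D_F$, so that their number plays no role.

\begin{proof}
It suffices to consider optimal polytopes, and thus, by Lemma~\ref{lem:origin}, we may assume that $o \in \inter P$. Set $W = d! \vol_d(P)$, and consider the matrix
\[
\bar{G} = \sum_F \sum_{\Pi} \frac{D_F}{d! \, W} \, \Pi^T G_F \Pi ,
\]
where $\Pi$ runs over the $d \times d$ permutation matrices. By (\ref{eq:vol}), this is a convex combination. Hence $\bar{G}$ is positive definite, has unit diagonal and is invariant under permutations, which means that $\bar{G} = G_\tau$ for some $-\frac{1}{d-1} < \tau < 1$. By Lemma~\ref{lem:identities}, (i) of Lemma~\ref{lem:convex} and Jensen's inequality,
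\begin{equation}\label{eq:jensen}
W f(G_\tau) \leq 1 \quad \mbox{and} \quad W g(G_\tau) \leq n-d .
\end{equation}
If $\tau \leq \rho$, then the first inequality and (ii) of Lemma~\ref{lem:convex} yield
\[
W \leq \frac{1}{f(G_\tau)} \leq \frac{1}{f(G_\rho)} .
\]
If $\tau > \rho$, then the second inequality, (iii) of Lemma~\ref{lem:convex} and (\ref{eq:model}) yield
\[
W \leq \frac{n-d}{g(G_\tau)} < \frac{\nu_d(\rho)-d}{g(G_\rho)} = \frac{1}{f(G_\rho)} .
\]
In both cases, $\vol_d(P) \leq V_d(\rho)$.

Assume that equality holds. Then $\tau = \rho$, and the first inequality in (\ref{eq:jensen}) is an equality. Since $f$ is strictly convex, we have $G_F = G_\rho$ for every facet $F$. Thus, the central projection of $\C(P)$ is a face-to-face tiling of $\Sph^{d-1}$ by copies of $T_\rho$. In such a tiling adjacent tiles are mirror images in their common wall, and so the tiling is determined by any one of its tiles. Consequently, every isometry that maps a tile onto a tile is a symmetry of the tiling. The symmetry group is therefore transitive on flags, and $P$ is a simplicial regular polytope.

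Conversely, a simplicial regular polytope with parameter $\rho$ has $1/\omega(\rho)$ facets, and by (\ref{eq:vol}) its volume is $V_d(\rho)$.
\end{proof}

\begin{corollary}\label{cor:600}
If $P \subset \B^4$ is a convex polytope with at most $120$ vertices, then
\[
\vol_4(P) \leq \frac{25}{8} \left( \sqrt{5}-1 \right) = 3.8627\ldots,
\]
with equality if, and only if, $P$ is a regular $600$-cell inscribed in $\Sph^3$.
\end{corollary}

\begin{proof}
The $600$-cell induces a tiling of $\Sph^3$ by $600$ copies of $T_\rho$, where $\rho = \cos \frac{\pi}{5} = \frac{1+\sqrt5}{4}$, and $20$ tiles meet at each vertex. Thus, $\omega(\rho) = \frac{1}{600}$, $\sigma(\rho) = \frac{1}{20}$ and $\nu_4(\rho) = 120$. Since $\sqrt{(1-\rho)^3(1+3\rho)} = \frac{\sqrt5-1}{8}$, the assertion follows from Theorem~\ref{thm:simplex}.
\end{proof}

\begin{remark}
In the same way, $\rho=0$ shows that the regular cross-polytope is the only optimal element of $\P_4(8)$. Since optimal polytopes are simplicial \cite{GHL}, a regular $4$-polytope is optimal if, and only if, it is simplicial.
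\end{remark}

\section{Polytopes with an arbitrary number of vertices}\label{sec:all}

Let $r_d(n) = \left( v_d(n)/\kappa_d \right)^{1/d}$ be the radius of the ball of volume $v_d(n)$. For $-1 \leq r \leq 1$, let $\Omega(r)$ be the measure of the cap $\{ x \in \Sph^{d-1} : x_d \geq r \}$ as a fraction of that of the sphere. The function $-\Omega'(r)$ is proportional to $(1-r^2)^{(d-3)/2}$, which is log-concave on $(-1,1)$ and nonincreasing on $[0,1)$. Hence, $\Omega$ is log-concave on $[-1,1)$ and convex on $[0,1]$.

\begin{theorem}\label{thm:all}
For every $d \geq 3$ and $n \geq d+1$, we have
\[
\frac{1}{e^2} \cdot \frac{d}{n} \leq \Omega(r_d(n)) \leq \frac{d}{n} .
\]
\end{theorem}

The essential part is the first inequality, which bounds the volume of every polytope from above. The second one is obtained from random polytopes by the sampling argument of \cite{GW01}; closely related estimates for random polytopes can be found in \cite{BO22} and \cite{HLO23}.

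We need the following result on optimal transport.

\begin{theorem}[\cite{Br91}, \cite{Mc97}]\label{thm:brenier}
For any convex body $K \subset \R^d$, there is a convex function $\varphi$ on $\inter \B^d$ whose gradient maps the uniform distribution on $\B^d$ to that on $K$. Its Hessian, in the sense of Alexandrov, has determinant $\vol_d(K)/\kappa_d$ almost everywhere.
\end{theorem}

We apply it as in the well-known transport proof of the isoperimetric inequality.

\begin{lemma}\label{lem:coupling}
Let $K$ be a convex body of volume $r^d \kappa_d$. Then there are jointly distributed random vectors $X$ and $\Theta$, uniform in $K$ and on $\Sph^{d-1}$, respectively, such that $\E \langle X,\Theta \rangle \geq \frac{d}{d+1} r$.
\end{lemma}

\begin{proof}
Let $Y$ be uniform in $\B^d$, and set $X = \nabla \varphi(Y)$ and $\Theta = Y/|Y|$. The distributional Laplacian of $\varphi$ is a nonnegative measure, and the density of its absolutely continuous part is the trace of the Alexandrov Hessian. By the arithmetic-geometric mean inequality, this trace is at least $dr$. We test the Laplacian against the function $\max\{ 1-\varepsilon-|y|, 0 \}$ and let $\varepsilon \to 0$. Since $\nabla \varphi$ is bounded, we obtain
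\[
\int_{\B^d} \left\langle \nabla \varphi(y), \frac{y}{|y|} \right\rangle dy \geq dr \int_{\B^d} (1-|y|) \, dy = \frac{d}{d+1} r \kappa_d . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Set $r = r_d(n)$. Let $P$ be an optimal polytope with vertices $p_1,\ldots,p_n$, and apply Lemma~\ref{lem:coupling} to $P$. By Lemma~\ref{lem:origin}, almost surely $X \in \conv(F \cup \{o\})$ for a unique facet $F$ of $\C(P)$. Write $X = \sum t_i p_i$, where $t_i \geq 0$, and $t_i = 0$ unless $p_i \in F$. Given $F$, the $d$ remaining coefficients are barycentric coordinates of a uniform point of a $d$-simplex. Thus,
\[
\E \sum_{i=1}^n t_i = \frac{d}{d+1} \quad \mbox{and} \quad \E \sum_{i=1}^n t_i^2 = \frac{2d}{(d+1)(d+2)} .
\]
With the notation $\lambda_i = \frac{d+1}{d} t_i$ and $z_i = \langle p_i, \Theta \rangle$, we have
\[
\E \sum_{i=1}^n \lambda_i = 1, \qquad \E \sum_{i=1}^n \lambda_i^2 \leq \frac{2}{d}, \qquad \E \sum_{i=1}^n \lambda_i z_i \geq r .
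\]

The function $L(z) = \log \frac{d}{n \Omega(z)}$ is increasing and convex. Let $L_+ = \max\{L,0\}$. Since each $\Omega(z_i)$ is uniformly distributed in $[0,1]$,
\[
\E L_+(z_i)^2 = \int_0^{d/n} \log^2 \frac{d}{nu} \, du = \frac{2d}{n} .
\]
Now the inequalities of Jensen and of Cauchy and Schwarz give
\[
L(r) \leq \E \sum_{i=1}^n \lambda_i L(z_i) \leq \left( \E \sum_{i=1}^n \lambda_i^2 \right)^{1/2} \left( \E \sum_{i=1}^n L_+(z_i)^2 \right)^{1/2} \leq 2,
\]
which is the first inequality of the theorem.

To prove the second one, let $u, X_1,\ldots,X_n$ be independent uniform points of $\Sph^{d-1}$, and let $0<\varepsilon<1$. Set
\[
K = \conv \left( \varepsilon \B^d \cup \{ X_1,\ldots,X_{n-1} \} \right) \quad \mbox{and} \quad K' = \conv \left( K \cup \{X_n\} \right),
\]
and define $R,R'>0$ by $Ru \in \bd K$ and $R'u \in \bd K'$. Call $X_i$ \emph{essential} if omitting it from the definition of $K'$ decreases $R'$. By Carath\'eodory's theorem, applied in a supporting hyperplane, $R'u$ is a convex combination of at most $d$ points of $\varepsilon \B^d \cup \{X_1,\ldots,X_n\}$. Hence at most $d$ points are essential, and by symmetry, $X_n$ is essential with probability at most $d/n$.

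On the other hand, almost every boundary point of a convex body is smooth. Thus, almost surely $K$ has a unique supporting hyperplane $H$ at $Ru$, and the distance of $H$ from $o$ is at most $R$. If $X_n$ lies strictly beyond $H$, then $K'$ has no supporting hyperplane at $Ru$, and so $X_n$ is essential. Given $K$ and $u$, this happens with probability at least $\Omega(R)$. Using the convexity of $\Omega$ on $[0,1]$, we obtain
\[
\Omega(\E R) \leq \E \, \Omega(R) \leq \frac{d}{n} .
\]
Finally, $(\E R)^d \leq \E R^d = \E \vol_d(K)/\kappa_d$. As $\varepsilon \to 0$, the last quantity tends to
\[
\E \vol_d \left( \conv \{ o,X_1,\ldots,X_{n-1} \} \right)/\kappa_d \leq r^d .
\]
Since $\Omega$ is continuous and decreasing, it follows that $\Omega(r) \leq d/n$.
\end{proof}

In particular, we obtain the exact asymptotic constant in the theorem of B\'ar\'any and F\"uredi, Carl and Pajor, and Gluskin.

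\begin{corollary}\label{cor:asymp}
As $n/d \to \infty$, we have $r_d(n)^2 \sim 1-(d/n)^{2/(d-1)}$, uniformly in $d$. If, in addition, $\log n = o(d)$, then
\[
\left( \frac{v_d(n)}{\kappa_d} \right)^{1/d} \sim \sqrt{\frac{2 \log (n/d)}{d}} .
\]
\end{corollary}

\begin{proof}
For $0 \leq r < 1$, the ratio of $\Omega(r)$ and $(1-r^2)^{(d-1)/2}/(1+r\sqrt{d})$ lies between two positive absolute constants (cf. \cite{BW03}). Let $r=r_d(n)$ and $x = -\frac{d-1}{2} \log (1-r^2)$, and note that $x \geq \frac{d-1}{2} r^2$. By Theorem~\ref{thm:all}, we have $\log (n/d) = x + O(\log(2+x))$, and hence $x \sim \log(n/d)$. As $r^2 = 1-e^{-2x/(d-1)}$ is an increasing concave function of $x$ vanishing at $0$, the assertion follows.
\end{proof}

\section{Polytopes with $n=d+3$ vertices in even dimensions}\label{sec:dplus3}

Let $k_1+k_2+k_3=d$ with $k_i \geq 1$. We denote by $P(k_1,k_2,k_3)$ the convex hull of three regular simplices of dimensions $k_1,k_2,k_3$, centered at $o$, inscribed in $\Sph^{d-1}$, and spanning mutually orthogonal subspaces. Set $\psi(x) = \frac{x+1}{2} \log(x+1) - \frac{x}{2} \log x$. We use the following result of G.Horv\'ath and L\'angi.

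\begin{theorem}[\cite{GHL}]\label{thm:GHL}
We have $d! \vol_d(P(k_1,k_2,k_3)) = \exp \sum_{i=1}^3 \psi(k_i)$. Every optimal polytope in $\P_d(d+3)$ is congruent to some $P(k_1,k_2,k_3)$, unless $d$ is even and the polytope is combinatorially equivalent to a cyclic polytope.
\end{theorem}

We show that the exceptional case does not occur. This answers Problem 2 of \cite{GHL}, and the part of Problem 1 there concerning maximal volume.

\begin{theorem}\label{thm:dplus3}
Let $d = 2m \geq 4$ and $n=d+3$.
\begin{itemize}
\item[(i)] If $P \in \P_d(n)$ is combinatorially equivalent to a cyclic polytope, then
\[
d! \vol_d(P) \leq \left( \frac{n}{d} \right)^{d/2} \frac{\sqrt{n}}{2 \sin (\pi/n)},
\]
with equality if, and only if, $P$ is congruent to the convex hull of the points $\sqrt{2/d} \left( \cos \frac{2\pi ij}{n}, \sin \frac{2\pi ij}{n} \right)_{j=1}^m$, $i=1,\ldots,n$.
\item[(ii)] The optimal polytopes in $\P_d(n)$ are the congruent copies of $P(k_1,k_2,k_3)$, where every $k_i$ is $\lfloor d/3 \rfloor$ or $\lceil d/3 \rceil$.
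\end{itemize}
\end{theorem}

The proof of (i) is a discrete version of Schoenberg's argument \cite{S54} for closed convex curves in even dimensions.

\begin{proof}
By Gale's evenness condition \cite{Gru}, the vertices of $P$ can be labelled $p_1,\ldots,p_n$, with indices mod $n$, such that the vertex sets of the facets are the unions of $m$ disjoint pairs $\{p_i,p_{i+1}\}$. The orderings $(p_{i_1},p_{i_1+1},\ldots,p_{i_m},p_{i_m+1})$ orient the facets coherently. Indeed, this property is combinatorial, so it suffices to check it on the moment curve. There it follows from Vandermonde's formula: if $p_j$ is not in the facet, then the sequence $(j,i_1,i_1+1,\ldots,i_m,i_m+1)$ is sorted by an even permutation, whether or not it contains the pair $(n,1)$. Therefore
\[
\frac{1}{m!} \left( \sum_{i=1}^n p_i \wedge p_{i+1} \right)^{\wedge m} = \pm \, d! \vol_d(P) \, e_1 \wedge \ldots \wedge e_d .
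\]
Let $M$ be the $d \times n$ matrix with columns $p_i$, and let $S$ be the $n \times n$ matrix with $S_{i,i+1} = 1$, $S_{i+1,i}=-1$, and all other entries zero. The last formula says that $\pm d! \vol_d(P)$ is the Pfaffian of $MSM^T$. Write $M = (MM^T)^{1/2} U$, where the rows of $U$ are orthonormal. Then
\[
(d! \vol_d(P))^2 = \det (MM^T) \det (USU^T).
\]

Since the trace of $MM^T$ is $n$, the first factor is at most $(n/d)^d$. The second factor is at most $\sqrt{\det(US^TSU^T)}$, and thus at most the product of the $d$ largest singular values of $S$. The singular values of $S$ are $2|\sin (2\pi j/n)|$, $j=0,\ldots,n-1$. As $n$ is odd, the product of the nonzero ones is $n$. The three smallest ones belong to $j=0, m+1, m+2$; they are $0$ and, twice, $2\sin(\pi/n)$, and all others are strictly larger. This proves the inequality in (i). Equality holds exactly when $MM^T$ is a multiple of the identity and the rows of $M$ span the same space as the trigonometric vectors of frequencies $1,\ldots,m$. This is the stated condition.

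Now let the $k_i$ be as in (ii). We have $\psi''(x) = -\frac{1}{2x(x+1)} \in [-\frac14,0)$ for $x \geq 1$, and $\sum (k_i - d/3)^2 \leq \frac23$. By Taylor's formula,
\[
d! \vol_d(P(k_1,k_2,k_3)) \geq e^{3\psi(d/3) - 1/12} = e^{-1/12} \left( \frac{n}{d} \right)^{d/2} \left( \frac{n}{3} \right)^{3/2} .
\]
This exceeds the bound in (i), since $2n \sin (\pi/n) > 6 > 3^{3/2} e^{1/12}$ for $n \geq 7$. Thus, (ii) follows from Theorem~\ref{thm:GHL} and the strict concavity of $\psi$.
\end{proof}

\section{Polyhedra with many vertices}\label{sec:medial}

In this section $d=3$. Optimal polyhedra are simplicial \cite{BH70}. For $n \geq 12$, a simplicial polyhedron is medial if all its vertices have degree $5$ or $6$, and such polyhedra exist for every $n \geq 14$ \cite{GM63}. We use the asymptotic formula
\begin{equation}\label{eq:gruber}
\frac{4\pi}{3} - v_3(n) \sim \frac{4\pi^2}{\sqrt{3} \, n} \quad \mbox{as } n \to \infty,
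\end{equation}
which is a special case of a theorem of Gruber \cite{Gr88}.

\begin{theorem}\label{thm:medial}
Let $0<t_0<1$. If $n$ is sufficiently large and $P \in \P_3(n)$ is optimal, then every closed cap of $\Sph^2$ of radius $\arccos t_0$ contains a vertex of $P$ whose degree is not $6$. Consequently, for all large $n$, every optimal polyhedron has a vertex of degree at least $7$, and is not medial.
\end{theorem}

For other energies on the sphere, such additional defects have been predicted on physical grounds \cite{BNT00}. The first step of the proof is a stability statement of a known type (cf. \cite{Gr01}), which we include for completeness.

\begin{proof}
Suppose that the first assertion fails for optimal polyhedra $P \in \P_3(n)$ with arbitrarily large $n$. We may assume that all their vertices with $x_3 \geq t_0$ have degree $6$. Asymptotic notation refers to $n \to \infty$ along this sequence. Let $N=2n-4$ be the number of faces, and define $\ell$ by $N \frac{\sqrt3}{4} \ell^2 = 4\pi$. Let $h_F$ be the distance of the plane of the face $F$ from $o$, and set $h = \min h_F$. Since $P \to \B^3$, we have $h \to 1$, and the surface area of $P$ tends to $4\pi$.

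First, we show that most faces are almost equilateral. Write the area of $F$ as $\frac{\sqrt3}{4} \ell^2 a_F$, and the sum of the squares of its sides as $3\ell^2 s_F$. By Weitzenb\"ock's inequality, $s_F \geq a_F$, with equality only for equilateral triangles. The mean of $1-|x|^2$ over $F$ is $\ell^2 s_F/4$, and $|x|^{-3}-1 \geq \frac32 (1-|x|^2)$. Hence,
\[
\frac{4\pi}{3} - \vol_3(P) = \sum_F \frac{h_F}{3} \int_F \left( |x|^{-3}-1 \right) dx \geq \frac{8\pi^2 h}{\sqrt3 \, N} \cdot \frac1N \sum_F a_F s_F .
\]
By (\ref{eq:gruber}), the mean of $a_Fs_F$ is at most $1+o(1)$, whereas the mean of $a_F$ tends to $1$. Thus, the mean of the nonnegative quantity $(a_F-1)^2 + a_F(s_F-a_F)$ tends to zero. It follows that all but $o(n)$ faces have sides of length $(1+o(1))\ell$, with a uniform error term. We call these faces \emph{good}, and the others \emph{bad}.

Next, we show that every face has diameter $O(\ell)$. Some vertex $p$ belongs only to good faces. Let $P'$ be the convex hull of the other vertices. The set $P \setminus P'$ lies in the convex hull of $p$ and its neighbors, and so its volume is $O(\ell^4)$. Let $h' \B^3$ be the largest ball centered at $o$ contained in $P'$, and let $u$ be the outer unit normal of a face of $P'$ touching it. Then $h' \leq h$ and $h' \to 1$. The part of $\conv( h'\B^3 \cup \{u\})$ beyond the plane of this face is a circular cone of volume $\frac{\pi h'^2}{3(1+h')} (1-h')^2$, so adding the vertex $u$ to $P'$ increases the volume by at least this amount. As $P$ is optimal, we obtain $1-h \leq 1-h' = O(\ell^2)$. Hence, the circumradius $\sqrt{1-h_F^2}$ of each face is $O(\ell)$.

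Now fix $t_1 \in (t_0,1)$. For $t \in [t_0,t_1]$ and large $n$, the set $U_t = \{ x \in \bd P : x_3 \geq t \}$ is a topological disk. Its area is $2\pi(1-t)+o(1)$, uniformly in $t$, and its boundary $\Gamma_t$ is a plane convex polygon of length at most $2\pi\sqrt{1-t^2}$.

Give $\bd P$ a new metric by identifying each face affinely with an equilateral triangle of side $\ell$. This metric is locally Euclidean at every point of the simply connected set $U_{t_0}$. Hence, there is a continuous developing map $\Phi : U_{t_0} \to \R^2$, which on each face $F$ agrees with an orientation preserving affine map $\Phi_F$ of $F$ onto such a triangle.

On good faces $\Phi_F$ changes lengths and areas by factors $1+o(1)$. The bad faces have total area $o(n\ell^2)=o(1)$ in both metrics. By Green's formula, the signed area enclosed by the closed curve $\Phi(\Gamma_t)$ is the new area of $U_t$, which is therefore $2\pi(1-t)+o(1)$.

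If a face $F$ has area $A$, then the gradients of its barycentric coordinates have length $O(\ell/A)$, and thus the Lipschitz constant of $\Phi_F$ is $O(\ell^2/A)$. The integral of the length of $\Gamma_t \cap F$ with respect to $t$ is at most $A$, and so that of the length of $\Phi(\Gamma_t \cap F)$ is $O(\ell^2)$. Summing over the bad faces, we find some $t \in [t_0,t_1]$ for which they contribute $o(1)$ to the length of $\Phi(\Gamma_t)$. For this $t$, the isoperimetric inequality for the signed area of a closed plane curve yields
\[
4\pi \cdot 2\pi(1-t) \leq 4\pi^2 (1-t^2) + o(1).
\]
This means that $(1-t)^2 \leq o(1)$, contradicting $t \leq t_1$.

To prove the second assertion, apply the first one to $13$ disjoint congruent caps. By Euler's formula, $\sum_p (6-\deg p) = 12$. If all degrees were at most $6$, then at most $12$ of them would differ from $6$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

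For $d \geq 5$, Theorem~\ref{thm:simplex} gives the analogue of (\ref{eq:FT}) only for $n \geq \nu_d(1/2)$. This threshold is Coxeter's bound \cite{C63} for the kissing number, and equals $2^{(1/2+o(1))d}$. We have not been able to remove it.

\begin{problem}
Does Theorem~\ref{thm:simplex} hold for $d \geq 5$ and $0 < \rho < \frac12$?
\end{problem}

\begin{remark}
The Delone triangulation number $\del_{d-1}$ is the constant in Gruber's formula \cite{Gr93} for the approximation of smooth convex bodies by inscribed polytopes. For the ball, this formula reads
\[
\kappa_d - v_d(n) \sim \tfrac12 \del_{d-1} (d\kappa_d)^{\frac{d+1}{d-1}} n^{-\frac{2}{d-1}} .
\]
Since $\Omega(r) \sim \frac{\kappa_{d-1}}{d\kappa_d} (2-2r)^{(d-1)/2}$ as $r \to 1$, Theorem~\ref{thm:all} yields
\[
e^{-2} d \leq \kappa_{d-1} \del_{d-1}^{(d-1)/2} \leq d .
\]
For the quantity in the middle, \cite{MS01} gives an upper bound of order $d$ and a lower bound of constant order. Thus, the upper bound there has the correct order.
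\end{remark}

Our proof of Theorem~\ref{thm:medial} gives no explicit bound on $n$, which suggests the following question.

\begin{problem}
What is the smallest $n \geq 14$ for which an optimal element of $\P_3(n)$ has a vertex of degree at least $7$?
\end{problem}

\end{document}
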